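# A short proof that the jackknife-after-bootstrap is consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri (2005) proved that the jackknife-after-bootstrap consistently estimates the variance of the bootstrap quantiles and distribution function of a Studentized statistic. We give one short proof covering both functionals, for dependent and independent data, under weaker moment and deletion-length conditions. The implicit function theorem shows that the bootstrap estimator is, up to a negligible error, a smooth function of finitely many sample moments. The rest is the delta method. For independent data, the original ratio statement omits a nondegeneracy condition, and we show by example that it can fail without it.

## 1. Setting and result

Let $X_1,X_2,\dots$ be stationary in $\mathbb R^d$, translated so that $EX_1=0$. Let $H:\mathbb R^d\to\mathbb R$ have gradient $h$. We always assume:

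**(A1)** $H\in C^4$, its fourth derivatives are $O(1+|y|^a)$ for an integer $a\ge1$, and $h(0)\ne0$.

The condition $h(0)\neq0$ is implicit in [9], where it is used at the start of the proof of Lemma 5.4.

For a block length $\ell$ and a deletion length $m$, put
$$b=\lfloor n/\ell\rfloor,\quad N=n-\ell+1,\quad M=N-m+1,\quad U_j=\ell^{-1/2}(X_j+\dots+X_{j+\ell-1}).$$
Write $\varepsilon=b^{-1/2}$, $\rho=\ell^{-1/2}$ and $\nu=1/n$.

Given a law $Q$ on $\mathbb R^d$ with mean $\mu$, draw $Y_1,\dots,Y_b$ independently from $Q$. Let $\bar Y$ and $\hat\Sigma$ be their empirical mean and covariance, and set
$$T=\frac{\sqrt{b\ell}\,\{H(\rho\bar Y)-H(\rho\mu)\}}{\{h(\rho\bar Y)'\hat\Sigma\,h(\rho\bar Y)\}^{1/2}+\nu}.$$
We treat two functionals $\varphi(Q)$ together:

- the probability $P_Q(T\le x)$, for which we put $\omega=\phi(x)$;
- the $\alpha$-quantile of $T$, $0<\alpha<1$, for which we put $x=\Phi^{-1}(\alpha)$ and $\omega=-1$.

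Here $\Phi$ and $\phi$ are the standard normal distribution function and density.

Let $Q_0$ be the empirical law of $U_1,\dots,U_N$, and $Q_i$ the empirical law after deleting $U_i,\dots,U_{i+m-1}$. The moving block bootstrap estimator is $\hat\varphi=\varphi(Q_0)$. Its jackknife-after-bootstrap variance estimator, due to Efron [4] and Lahiri [8], is
$$\hat v=\frac{N-m}{mM}\sum_{i=1}^M\{\varphi(Q_0)-\varphi(Q_i)\}^2 .$$

Let $V(y)\in\mathbb R^D$ list the monomials in $y$ of degrees 1 and 2. There are two cases.

**Case (I).** The $X_j$ are i.i.d., $\ell=m=1$, and $\limsup_{|t|\to\infty}|Ee^{\mathrm it'V(X_1)}|<1$.

**Case (D).** We have $n^\kappa\le\ell\le\kappa^{-1}n^{1/3}$ for some $\kappa>0$, $\ell=o(m)$ and $m=o(n)$. There are $\sigma$-fields $\mathcal D_j$, with $\mathcal D_i^k=\sigma(\mathcal D_j:i\le j\le k)$, and $\delta>0$ such that the Götze–Hipp conditions [5] hold for all $j,k,r\geq1$:

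- **(A2)** If $k>1/\delta$, some $\mathcal D_{j-k}^{j+k}$-measurable $\tilde X_{j,k}$ satisfies $E|X_j-\tilde X_{j,k}|\le\delta^{-1}e^{-\delta k}$.
- **(A3)** $|P(A\cap B)-P(A)P(B)|\le\delta^{-1}e^{-\delta k}$ for $A\in\mathcal D_{-\infty}^j$, $B\in\mathcal D_{j+k}^\infty$.
- **(A4)** $E|P(A\mid\mathcal D_i:i\ne j)-P(A\mid\mathcal D_i:0<|i-j|\le k+r)|\le\delta^{-1}e^{-\delta k}$ for $A\in\mathcal D_{j-r}^{j+r}$.
- **(A5)** $E|E(e^{\mathrm it'(X_{j-k}+\dots+X_{j+k})}\mid\mathcal D_i:i\ne j)|\le e^{-\delta}$ if $1/\delta<k<j$ and $|t|>\delta$.

**Theorem.** *In case (D) or (I), suppose $E|X_1|^p<\infty$ for some $p$ exceeding the value in this table.*

| Case and functional | Here | In [9] |
|---|---|---|
| (D), distribution function | $48$ | $62$ (Theorem 3.1) |
| (I), distribution function | $36$ | $40$ (Theorem 3.2) |
| (D), quantile | $\max(122,\,2a+8)$ | $\max(122,\,24a+50)$ (Theorem 3.3) |
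| (I), quantile | $\max(64,\,2a+8)$ | $p=\max(75,\,8a+16)$ (Theorem 3.4) |

*Then*
$$b^2\operatorname{Var}\hat\varphi\to\sigma^2\qquad\text{and}\qquad b^2\hat v\xrightarrow{p}\sigma^2 .$$
*In case (D), $\sigma^2=\omega^2(2x^2+1)^2/12$. In case (I), $\sigma^2=\operatorname{Var}\psi(X_1)$ for the cubic polynomial $\psi$ in (2). Consequently $\hat v/\operatorname{Var}\hat\varphi\xrightarrow{p}1$ always in case (D), and whenever $\sigma>0$ in case (I).*

The leading part of $\psi$ is a nonzero multiple of $(h(0)'y)^3$. So in case (I), $\sigma>0$ unless $X_1$ is concentrated on a cubic hypersurface. The proof in [9] takes $\sigma>0$ for granted when it asserts $\operatorname{Var}\hat\varphi\sim Cn^{-2}$. Section 5 shows that Theorems 3.2 and 3.4 of [9] are false if this condition is dropped.

### Previous work and what is new

The only previous proof I know is Lahiri's [9]. For each deleted sample it expands $T$ stochastically, transforms a uniform multivariate Edgeworth expansion, and computes four approximate cumulants. It then re-expands the coefficients and bounds their pseudo-values term by term. Quantiles require a Cornish–Fisher inversion, and independent data require a separate expansion of higher order.

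Proposition 2 below replaces all these steps. The higher-order terms stay inside a single $C^2$ function, of which we compute just one first derivative. In addition, every deleted sample inherits regularity deterministically from the full sample, so only one exceptional event occurs. No lemma of [9] and no Edgeworth theorem is quoted.

Several ingredients are classical:

- Lemma 1 is the Fourier expansion of the smoothed density of an i.i.d. sum [3].
- Changing variables in such a density goes back to [2], and the coefficient (1) is well known [6].
- Lemma 3 uses McLeish's decomposition [10], and Lemma 4 uses an argument of Götze and Hipp [5].
- The jackknife step follows the pattern of [11, 7].
- The net argument and the crude quantile bound in Section 4 adapt ideas from [9].

Throughout, $n$ is large, $c$ and $C$ are positive constants independent of $n$, and $Qf=\int f\,dQ$.

## 2. The bootstrap is a smooth function of moments

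Let $\Pi(y)$ list the monomials of degrees $1,\dots,10$, and put $\lambda(Q)=Q\Pi$. The following are polynomials in $\lambda=\lambda(Q)$, and so are defined for every $\lambda$:

- the mean $\mu$ and covariance $\Sigma$ of $Q$;
- the covariance $\Xi$ of $V$ under $Q$;
- the cumulants $\operatorname{cum}_j(t)$ of $t'V$, for $j\le5$.

Writing $h=h(\rho\mu)$ and $B=\nabla^2H(\rho\mu)$, put
$$\tau^2=h'\Sigma h,\qquad \beta=h'\Sigma B\Sigma h/\tau^2,\qquad \gamma=Q\{h'(y-\mu)\}^3/\tau^3,$$
$$K(\rho,\lambda)=\frac{2x^2+1}{6}\,\gamma-\frac{\rho}{2\tau}\{\operatorname{tr}(B\Sigma)-(x^2+1)\beta\}.\tag{1}$$

In case (I), let $Z=X_1$ and $\rho_\infty=1$. In case (D), let $Z\sim N(0,\Sigma_\infty)$ with $\Sigma_\infty=\lim\operatorname{Cov}U_1$, and $\rho_\infty=0$. This limit exists and is nonsingular by Lemma 4. In both cases $\operatorname{Cov}V(Z)$ is therefore nonsingular. Define
$$\lambda_\infty=E\Pi(Z),\qquad\theta=\omega\nabla_\lambda K(\rho_\infty,\lambda_\infty),\qquad\psi=\theta'\Pi.\tag{2}$$

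Let $\mathcal B$ be a small closed ball about $\lambda_\infty$ on which $\Xi$ is positive definite. Given a constant $A$, call $Q$ **regular** if
$$\lambda(Q)\in\mathcal B,\qquad Q|y|^{12}\le A,\qquad |Qe^{\mathrm it'V}|\le1-1/A\quad\text{for }1\le|t|\le b^3 .$$
Put $\eta_n=b^{-2}\log^Db$. Define $\pi_{\varepsilon,\lambda}$ by its Fourier transform
$$e^{-t'\Xi t/2}\Big(1+z+\frac{z^2}2+\frac{z^3}6\Big),\qquad z=\sum_{j=3}^5\varepsilon^{j-2}\,\frac{\mathrm i^j\operatorname{cum}_j(t)}{j!}.$$
It is a Gaussian density times a polynomial, has integral 1, and is smooth in $(\varepsilon,\lambda)$.

**Lemma 1.** *Let $Q$ be regular, $S=b^{-1/2}\sum_{j\le b}\{V(Y_j)-QV\}$, and $G$ an independent standard normal vector. The density of $\tilde S=S+b^{-3}G$ is within $C\eta_n$ of $\pi_{\varepsilon,\lambda(Q)}$ in $L^1$.*

*Proof.* Let $\chi$ be the characteristic function of $V-QV$. That of $\tilde S$ is $\chi(\varepsilon t)^be^{-b^{-6}|t|^2/2}$.

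For $|t|\le\log b$, Taylor's theorem gives $b\log\chi(\varepsilon t)=-t'\Xi t/2+z+O(\varepsilon^4|t|^6)$, with $z=O(\varepsilon|t|^3)$. So the two Fourier transforms differ there by at most $Cb^{-2}(1+|t|^{12})e^{-c|t|^2}$.

Every characteristic function satisfies
$$1-|\chi(2t)|^2\le4(1-|\chi(t)|^2).\tag{3}$$
With regularity, this gives $|\chi(t)|\le e^{-c\min(1,|t|^2)}$ for $|t|\le b^3$. Hence $|\chi(\varepsilon t)|^b\le e^{-c\log^2b}$ for $\log b\le|t|\le b^{7/2}$. Beyond $b^{7/2}$, the Gaussian factor has exponentially small integral.

By Fourier inversion, the density and $\pi$ differ uniformly by $O(b^{-2})$. They thus differ by $O(\eta_n)$ in $L^1$ on $\{|s|\le\log b\}$. Outside this ball $|\pi|$ has mass $O(\eta_n)$. So does the density, because both integrate to 1. ∎

**Proposition 2.** *If $\mathcal B$ is small enough, there are uniformly bounded $C^1$ functions $f_n$ on $\mathcal B$ such that, for each $A$,*
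$$|\varphi(Q)-f_n(\lambda(Q))|\le C\eta_n\quad\text{for all regular }Q,\tag{4}$$
$$\sqrt b\,\nabla f_n\to\omega\nabla_\lambda K(\rho_\infty,\cdot)\quad\text{uniformly on }\mathcal B.\tag{5}$$

*Proof.* We treat $(\varepsilon,\nu,\rho,\lambda)$ as free parameters near $(0,0,\rho_\infty,\lambda_\infty)$.

*A smooth approximation.* Write $w\in\mathbb R^D$ as $(u,W)$, with $u\in\mathbb R^d$ and $W$ a symmetric matrix. Put $\tilde W=W-u\mu'-\mu u'$ and $h_u=h(\rho(\mu+u))$. Then, exactly,
$$T=\frac{g(\varepsilon S)}{\varepsilon},\qquad g(w)=\frac{\int_0^1h_{tu}'u\,dt}{\{h_u'(\Sigma+\tilde W-uu')h_u\}^{1/2}+\nu}.$$
Near $w=0$, the function $g$ is $C^3$ jointly in $w$ and the parameters, and $g(0)=0$. After relabelling coordinates and changing a sign, (A1) gives $\partial g/\partial w_1>0$ there.

Write $w=(w_1,w_*)$. The implicit function theorem gives a function $r$, jointly $C^3$ in its arguments and the parameters, such that $r(0,0)=0$ and
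$$g(w)\le y\iff w_1\le r(y,w_*)$$
for $(y,w)$ in a fixed neighbourhood of 0. Multiply $r$ by a smooth cutoff equal to 1 near 0, so that it is defined for all $(y,w_*)$ and has bounded derivatives. For $|v-x|\le1$, set
$$R=\frac{r(\varepsilon v,\varepsilon s_*)}{\varepsilon}=\int_0^1\nabla r(t\varepsilon v,t\varepsilon s_*)\cdot(v,s_*)\,dt,$$
$$F(v,\varepsilon,\nu,\rho,\lambda)=\int\!\!\int_{-\infty}^{R}\pi_{\varepsilon,\lambda}(s_1,s_*)\,ds_1\,ds_* .$$
The integral formula shows that $R$ is $C^2$ in $(v,\varepsilon,\nu,\rho,\lambda)$, including at $\varepsilon=0$, with derivatives $O((1+|s_*|)^3)$. Since $\pi$ and its derivatives have Gaussian tails, $F$ is $C^2$.

Now let $Q$ be regular and give the parameters their actual values. By Lemma 1, both $|\tilde S|$ and $|G|$ are at most $\log b$ with probability $1-O(\eta_n)$. On that event, $g(\varepsilon\tilde S)/\varepsilon$ is within $Cb^{-3}\log b$ of $T$, and it is at most $v$ exactly when $\tilde S_1\le R$. Since $F$ is Lipschitz in $v$, Lemma 1 gives
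$$P_Q(T\le v)=F(v,\varepsilon,\nu,\rho,\lambda(Q))+O(\eta_n)\tag{6}$$
uniformly for $|v-x|\le1/2$.

*One derivative.* At $\nu=0$, the linear and quadratic parts of $g$ are
$$g_1=\frac{h'u}\tau,\qquad g_2=\frac{\rho\,u'Bu}{2\tau}-\frac{g_1\,(h'\tilde Wh+2\rho\,h'\Sigma Bu)}{2\tau^2}.$$
Under $\pi_{0,\lambda}=N(0,\Xi)$, the variable $g_1$ is standard normal. Hence $F(v,0,0,\rho,\lambda)=\Phi(v)$.

Differentiate $F$ in $\varepsilon$ at $\varepsilon=\nu=0$, $v=x$. The change in $\pi$ contributes $-\gamma\phi''(x)/6$. The change in the boundary, $\partial_\varepsilon R=-g_2/\partial_1g_1$, contributes $-\phi(x)E(g_2\mid g_1=x)$. Given $g_1=x$, Gaussian regression yields
$$Eu=x\Sigma h/\tau,\qquad Eu'Bu=\operatorname{tr}(B\Sigma)+(x^2-1)\beta,\qquad Eh'\tilde Wh=\gamma\tau^2x .$$
The two contributions therefore add to $\phi(x)K(\rho,\lambda)$.

*Conclusion.* For the distribution function, put $f=F(x,\cdot)$. For the quantile, let $f$ be the $C^2$ solution near $x$ of $F(f,\cdot)=\alpha$, which exists because $\partial_vF\ge c$ locally. Let $f_n(\lambda)=f(b^{-1/2},n^{-1},\ell^{-1/2},\lambda)$. Then (6) gives (4), using $\partial_vF\ge c$ again for the quantile.

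In both cases, at $\varepsilon=\nu=0$ we have $\nabla_\lambda f=0$ and $\partial_\varepsilon f=\omega K$. Since $f$ is $C^2$,
$$\nabla_\lambda f=\varepsilon\omega\nabla_\lambda K(\rho,\lambda)+o(\varepsilon)+O(\nu)$$
uniformly in $(\rho,\lambda)$. As $\nu=o(\varepsilon)$ and $\rho\to\rho_\infty$, (5) follows. ∎

## 3. Two facts about block sums

In case (I), take $\mathcal D_j=\sigma(X_j)$. Call real variables $\xi_j$, which may depend on $n$, **$L$-local** if for all $j,k\ge1$ some $\mathcal D_{j-kL}^{j+kL}$-measurable $\xi_{jk}$ satisfies
$$E\min(1,|\xi_j-\xi_{jk}|)\le Ce^{-ck}.$$
The coordinates of $X_j$ are 1-local. In case (I), so is every function of $X_j$.

In case (D), $g_n(X_j,\dots,X_{j+L-1})$ is $L$-local whenever $\ell\le L\le n$ and $|\nabla g_n(y)|\le(n+|y|)^s$ for a fixed $s$. To see this for $k\ge2$, replace each $X_i$ by $\tilde X_{i,(k-1)L}$ and use
$$\min(1,|g_n(y)-g_n(\tilde y)|)\le\{(n+1+|y|)^s|y-\tilde y|\}^{1/(s+1)}.$$
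By Hölder's inequality the expectation is at most $Cne^{-c(k-1)L}$, which suffices because $L\ge n^\kappa$. Every function of blocks to which we apply the next lemma is of this kind.

**Lemma 3.** *Suppose the $\xi_j$ are $L$-local and bounded in $L^{r'}$, where $r'>r\ge2$. Then*
$$|\operatorname{Cov}(\xi_i,\xi_j)|\le Ce^{-c|i-j|/L},\qquad\Big\|\sum_{j\le J}(\xi_j-E\xi_j)\Big\|_r\le C\sqrt{JL}.$$

*Proof.* Assume $E\xi_j=0$. Let $E_s=E(\cdot\mid\mathcal D_{-\infty}^s)$ for $s\ge1$, and $E_s=E$ for $s\le0$.

Clip $\xi_{jk}$ to $[-t,t]$, where $t\geq1$, and call the result $\zeta$. Then $\|\xi_j-\zeta\|_r\le Ct^{1-r'/r}+Cte^{-ck}$. The covariance inequality for bounded strongly mixing variables gives $\|E_{j-2kL}\zeta-E\zeta\|_r\le Cte^{-ck}$. Taking $t=e^{ck/2}$ and decreasing $c$, we obtain
$$\|\xi_j-E_{j+kL}\xi_j\|_r+\|E_{j-2kL}\xi_j\|_r\le Ce^{-ck}.$$
For $j-i\ge3kL$, replacing $\xi_i$ by $E_{i+kL}\xi_i$ now gives the covariance bound.

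Also $\xi_j=\sum_{k\in\mathbb Z}d_{jk}$, where $d_{jk}=(E_{j+kL}-E_{j+(k-1)L})\xi_j$ has $\|d_{jk}\|_r\le Ce^{-c|k|}$. For fixed $k$, and $j$ in one residue class modulo $L$, these are martingale differences. Burkholder's inequality gives $\|\sum_jd_{jk}\|_r\le C(\sum_j\|d_{jk}\|_r^2)^{1/2}$ on each class. Sum over the classes, using Cauchy–Schwarz, and then over $k$. ∎

In particular, $\|U_1\|_r=O(1)$ for every $r<p$.

**Lemma 4.** *In case (D), $\Sigma_\infty$ exists and is nonsingular, and $k^{-1/2}(X_1+\dots+X_k)\Rightarrow Z$ as $k\to\infty$. In both cases,*
$$\limsup_{n\to\infty}\ \sup_{1\le|t|\le b^3}|Ee^{\mathrm it'V(U_1)}|<1 .$$

This lemma involves neither the bootstrap nor the jackknife. Lahiri obtains the last assertion by quoting [5, Theorem 2.8]. The Appendix gives a direct proof.

## 4. Proof of the theorem

Fix $q<p$ that still exceeds the value in the table. Put $\bar\lambda=E\Pi(U_1)$ and $\Delta=\lambda(Q_0)-\bar\lambda$. Lemmas 3 and 4 give
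$$\bar\lambda\to\lambda_\infty,\qquad\|\Delta\|_3=O(b^{-1/2}).\tag{7}$$

### Step 1. One good event

Fix $A$ large. Let $\mathcal E$ be the event that $Q_0$ is regular even with $A$ and the radius of $\mathcal B$ halved. We claim that
$$P(\mathcal E^c)=O(b^{-q/24})\ \text{ in case (D)},\qquad P(\mathcal E^c)=O(n^{1-q/12})\ \text{ in case (I)}.\tag{8}$$

The two moment conditions concern averages of $\Pi(U_j)$ and $|U_j|^{12}$. Take $r=q/12$. In case (D), use Lemma 3 and Markov's inequality. In case (I), use the bound of Baum and Katz [1]: for i.i.d. variables with a finite moment of order $r\ge1$, $P(|\bar\xi_n-E\xi_1|>c)=O(n^{1-r})$.

When the moment conditions hold, $t\mapsto Q_0e^{\mathrm it'V}$ has a bounded Lipschitz constant. So it suffices to control it on a $1/n$-net of $\{1\le|t|\le b^3\}$, which has polynomially many points. At each point, Lemma 3 with arbitrarily large $r$ shows that the probability of a fixed deviation from the mean decays faster than any power of $n$. Lemma 4 bounds the mean away from 1. This proves (8).

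Next we show that
$$E(1+\hat\varphi^2)1_{\mathcal E^c}=o(b^{-2}).\tag{9}$$
For the distribution function this is immediate from (8).

For the quantile, put $\zeta=(Q_0|y|^2)^{1/2}$ and $\xi=|Q_0y|+\zeta/\sqrt b$. Then $\|\zeta\|_q=O(1)$ and, by Lemma 3, $\|\xi\|_q=O(b^{-1/2})$. By Chebyshev's inequality, $|\bar Y-Q_0y|\le C\zeta/\sqrt b$ with resampling probability greater than $\max(\alpha,1-\alpha)$. The denominator of $T$ is at least $1/n$, and $|h(y)|\le C(1+|y|)^{a+3}$. Hence
$$|\hat\varphi|\le Cn\zeta(1+\xi)^{a+3}.$$
Since $q\ge2a+8$, this gives $\hat\varphi^2\le Cn^2\zeta^2(1+\xi^{q-2})$. By Hölder's inequality,
$$E\hat\varphi^21_{\mathcal E^c}\le Cn^2\{P(\mathcal E^c)^{1-2/q}+b^{-(q-2)/2}\}.$$
In case (D), $n^2=O(b^3)$ and $(q-2)/24>5$. In case (I), $(q/12-1)(1-2/q)>4$. So (9) holds.

### Step 2. The linear statistic

We claim that
$$\frac1{k\ell}\operatorname{Var}\sum_{j\le k}\psi(U_j)\to\sigma^2\qquad\text{for }k=m\text{ and }k=N.\tag{10}$$
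In case (I) this is the definition of $\sigma^2$.

In case (D), $\rho_\infty=0$. Differentiating the skewness $\gamma$ at a centred normal law gives
$$\psi(y)=c_0(\tilde y^3-3\tilde y),\qquad \tilde y=\frac{h(0)'y}{\{h(0)'\Sigma_\infty h(0)\}^{1/2}},\qquad c_0=\frac{\omega(2x^2+1)}6 .$$
For fixed $v>0$, the pair $(U_1,U_{1+\lfloor v\ell\rfloor})$ is built from normalized sums over at most three disjoint intervals. Each is asymptotically normal by Lemma 4. Trimming $\lfloor\sqrt\ell\rfloor$ terms from each end costs $o(1)$ in $L^2$, so by (A2) and (A3) these sums are asymptotically independent. The pair is therefore asymptotically normal, with cross-covariance $(1-v)_+\Sigma_\infty$.

By uniform integrability and the covariance formula for Hermite polynomials,
$$\operatorname{Cov}\{\psi(U_1),\psi(U_{1+\lfloor v\ell\rfloor})\}\to6c_0^2(1-v)_+^3 .$$
Lemma 3 bounds these covariances by $Ce^{-cv}$. Since $k/\ell\to\infty$, dominated convergence gives (10), with limit $2\int_0^16c_0^2(1-v)^3dv=3c_0^2=\sigma^2$.

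### Step 3. The true variance

On $\mathcal E$, Proposition 2 and the mean value theorem give
$$b\{\hat\varphi-f_n(\bar\lambda)\}=(\theta+e_n)'\sqrt b\,\Delta+O(b\eta_n),$$
where $e_n$ is bounded and tends to 0 in probability. By (7) and (9),
$$\big\|b\{\hat\varphi-f_n(\bar\lambda)\}-\sqrt b\,\theta'\Delta\big\|_2\to0 .$$
Now (10) with $k=N$ gives $b^2\operatorname{Var}\hat\varphi\to\sigma^2$.

### Step 4. The jackknife

As measures, $Q_i\le2Q_0$, and $|Q_i-Q_0|$ has total mass at most $2m/N$. On $\mathcal E$, Hölder's inequality therefore gives $|\lambda(Q_i)-\lambda(Q_0)|\le C(m/N)^{1/6}$. These three bounds show that on $\mathcal E$ every $Q_i$ is regular, and that $\max_i|\lambda(Q_i)-\lambda_\infty|\xrightarrow{p}0$.

Put $\Lambda_i=(m\ell)^{-1/2}\sum_{j=i}^{i+m-1}\{\Pi(U_j)-\bar\lambda\}$. We have the identity
$$\lambda(Q_0)-\lambda(Q_i)=\frac{\sqrt{m\ell}}{N-m}\big(\Lambda_i-\sqrt{m/\ell}\,\Delta\big).$$
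Since $b\ell\sim N-m$ and $m\ge\ell$, Proposition 2 and the mean value theorem give, on $\mathcal E$ and uniformly in $i$,
$$b\sqrt{\frac{N-m}m}\,\{\varphi(Q_0)-\varphi(Q_i)\}=(\theta+o_p(1))'\big(\Lambda_i-\sqrt{m/\ell}\,\Delta\big)+O(b^{3/2}\eta_n).$$
The mean square over $i$ of the left side is $b^2\hat v$. On the right, $b^{3/2}\eta_n\to0$ and $\sqrt{m/\ell}\,\Delta=O_p(\sqrt{m/n})=o_p(1)$. Also $E|\Lambda_i|^2=O(1)$ by Lemma 3. Hence
$$b^2\hat v=\frac1M\sum_{i=1}^M(\theta'\Lambda_i)^2+o_p(1).$$

Because $\psi$ is cubic, Lemma 3 bounds $\theta'\Lambda_i$ in $L^5$. Its squares are $(m+\ell-1)$-local. A second use of Lemma 3 shows that the average above has variance $O((m+\ell)/M)\to0$. Its mean tends to $\sigma^2$ by (10) with $k=m$. Thus $b^2\hat v\xrightarrow{p}\sigma^2$. ∎

## 5. Nondegeneracy cannot be dropped in case (I)

This section is not needed for the theorem. Let $\xi\sim N(0,1)$ and take
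$$X_1=(\xi,\ \xi^3-3\xi),\qquad H(y)=y_1+y_2^3/108,\qquad x=0\ \ (\text{or }\alpha=1/2).$$
The coordinates of $V(X_1)$ are polynomials in $\xi$ of the distinct degrees $1,3,2,4,6$. By van der Corput's estimate [12, Ch. VIII], the characteristic function of $V(X_1)$ vanishes at infinity. So all hypotheses of Theorems 3.2 and 3.4 of [9] hold. We show that $\hat v/\operatorname{Var}\hat\varphi$ does not tend to 1 in probability.

Run Section 2 one order further: keep $\operatorname{cum}_6$ and $z^4/24$, and replace the degrees 10 and 12 by 12 and 14. The same proof gives (4) with error $O(n^{-5/2}\log^Dn)$. Now $f_n(\lambda)=f(\varepsilon,\varepsilon^2,1,\lambda)$ with $f\in C^\infty$. As in Steps 1 and 4, all $Q_i$ are regular with probability tending to 1.

Every $\lambda(Q_i)$ lies in the affine hull $\mathcal A$ of the support of $\Pi(X_1)$. Let $m_k$ be the coordinate of $\lambda$ belonging to $y_1^k$. On $\mathcal A$ we have $\mu_2=m_3-3m_1$. Formula (1) reads
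$$K=\frac\gamma6-\frac{\mu_2}{36\tau}\Big\{\Sigma_{22}-\frac{(\Sigma h)_2^2}{\tau^2}\Big\},\qquad h=(1,\ \mu_2^2/36).$$
At $\lambda_\infty$ we have $\Sigma=\operatorname{diag}(1,6)$, so the linear part of $K$ is $(m_3-3m_1-\mu_2)/6$. This vanishes on $\mathcal A$, so $\sigma=0$.

The Hessian of $K$ along $\mathcal A$ does not vanish. Indeed, on the slice $\mu_2=0$ the coordinates $m_1,m_2$ vary freely, and
$$K=\frac{3m_1(1-m_2)+2m_1^3}{6(m_2-m_1^2)^{3/2}}.$$

Choose affine coordinates on $\mathcal A$ in which $\Pi(X_1)$ has mean 0 and identity covariance. Taylor's theorem gives
$$\nabla f_n(\lambda)=\varepsilon\{\Gamma\lambda+\varepsilon w+O(|\lambda|^2+\varepsilon^2)\}$$
for a fixed matrix $\Gamma\ne0$ and a fixed vector $w$. Put $Z_n=\sqrt n\,\lambda(Q_0)$. Since $\max_i|\lambda(Q_i)-\lambda(Q_0)|=o_p(n^{-1/2})$, we have, uniformly in $i$,
$$n^2\{\varphi(Q_0)-\varphi(Q_i)\}=(\Gamma Z_n+w+o_p(1))'\{\Pi(X_i)-\lambda(Q_0)\}+o_p(1).$$
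Hence $n^3\hat v\Rightarrow|\Gamma G+w|^2$, with $G$ standard normal. This limit is not constant, so no deterministic sequence $v_n$ satisfies $\hat v/v_n\xrightarrow{p}1$.

## Appendix. Proof of Lemma 4

If a characteristic function has modulus 1 at some $t\ne0$, it has modulus 1 at every integer multiple of $t$. So if its modulus has limit superior below 1 at infinity, its supremum over $|t|\ge1$ is below 1. This settles case (I).

In case (D), Lemma 3 shows that $\Sigma_\infty$ exists and $\operatorname{Cov}(X_1+\dots+X_s)=s\Sigma_\infty+O(1)$. Let $\chi$ be the characteristic function of $U_1$, and put $k=\lceil\log^2\ell\rceil$. Call an error *negligible* if it decays faster than any power of $\ell$, and hence of $n$. Two operations cause only negligible errors:

- replacing each $X_j$ by $\tilde X_{j,k}$ in $\chi(t)$, for $|t|\le n^5$, by (A2);
- factorizing the expectation of a product of at most $\ell$ variables bounded by 1, when they depend on index intervals at distance at least $k$, by (A3).

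*Low frequencies, $|t|\le k$.* Cut $\{1,\dots,\ell\}$ into $r$ blocks of length $s=\lfloor\sqrt\ell\rfloor$, separated by gaps of length $3k$. The $O(k\sqrt\ell)$ remaining terms contribute $O(k^{1/2}\ell^{-1/4})$ to $U_1$ in $L^2$. Factorizing, and using Lemma 3 for the third moments of the blocks, we get
$$\chi(t)=\Big\{1-\frac s{2\ell}t'\Sigma_\infty t+O(k^3\ell^{-3/4})\Big\}^r+O(k^{3/2}\ell^{-1/4})=e^{-t'\Sigma_\infty t/2}+O(k^3\ell^{-1/4}).$$
This uses only $\ell\to\infty$, and so proves the central limit theorem.

*High frequencies, $k\le|t|\le n^5$.* Consider the $r\asymp\ell/k$ sites $j\in7k\mathbb N$ with $k<j\le\ell-k$. For each site put
$$A_j=\exp\Big(\mathrm it'\sum_{|i-j|\le k}\tilde X_{i,k}/\sqrt\ell\Big),\qquad A_j^\circ=E(A_j\mid\mathcal D_i:0<|i-j|\le3k).$$
Up to a negligible error, $\chi(t)=E\,W\prod_jA_j$, where $W$ collects the other summands and $|W|=1$. For each site $j$, every factor other than $A_j$ is measurable with respect to $\sigma(\mathcal D_i:i\ne j)$. So are the $A^\circ$ of the other sites. By conditioning and (A4), we may therefore replace the $A_j$ by the $A_j^\circ$ one at a time. Taking absolute values and factorizing gives $|\chi(t)|\le\prod_jE|A_j^\circ|$, up to a negligible error.

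Apply (3) to the conditional characteristic function in (A5) and take expectations. Together with (A2) and (A4), this gives $E|A_j^\circ|\le1-c\min(1,|t|^2/\ell)$, up to a negligible error. The product is then $O(e^{-ck})$, so $\chi(t)$ is negligible.

*Conclusion.* Comparing the two estimates on $|t|=k$ shows that $\Sigma_\infty$ is nonsingular. Let $G$ be an independent standard normal vector. By the two estimates and Fourier inversion, the density of $U_1+n^{-4}G$ converges uniformly to that of $Z$, and hence in $L^1$ by Scheffé's lemma. For $|t|\le n^3$, removing the noise changes $t'V$ by $O(1/n)$ in $L^1$. Thus
$$\sup_{|t|\le n^3}|Ee^{\mathrm it'V(U_1)}-Ee^{\mathrm it'V(Z)}|\to0 .$$
Finally, diagonalization writes $t'V(Z)$ as $\sum_j(u_jG_j+v_jG_j^2)$, with independent standard normal $G_j$ and $|(u,v)|\ge c|t|$. Therefore
$$|Ee^{\mathrm it'V(Z)}|=\prod_j(1+4v_j^2)^{-1/4}e^{-u_j^2/(2+8v_j^2)},$$
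which is bounded away from 1 on $|t|\ge1$. ∎

## References

1. L. E. Baum and M. Katz, Convergence rates in the law of large numbers, *Trans. Amer. Math. Soc.* **120** (1965), 108–123.
2. R. N. Bhattacharya and J. K. Ghosh, On the validity of the formal Edgeworth expansion, *Ann. Statist.* **6** (1978), 434–451.
3. R. N. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976.
4. B. Efron, Jackknife-after-bootstrap standard errors and influence functions, *J. Roy. Statist. Soc. B* **54** (1992), 83–127.
5. F. Götze and C. Hipp, Asymptotic expansions for sums of weakly dependent random vectors, *Z. Wahrsch. Verw. Gebiete* **64** (1983), 211–239.
6. P. Hall, *The Bootstrap and Edgeworth Expansion*, Springer, 1992.
7. H. R. Künsch, The jackknife and the bootstrap for general stationary observations, *Ann. Statist.* **17** (1989), 1217–1241.
8. S. N. Lahiri, On the jackknife-after-bootstrap method for dependent data and its consistency properties, *Econometric Theory* **18** (2002), 79–98.
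9. S. N. Lahiri, Consistency of the jackknife-after-bootstrap variance estimator for the bootstrap quantiles of a Studentized statistic, *Ann. Statist.* **33** (2005), 2475–2506; arXiv:math/0602328.
10. D. L. McLeish, A maximal inequality and dependent strong laws, *Ann. Probab.* **3** (1975), 829–839.
11. R. G. Miller, A trustworthy jackknife, *Ann. Math. Statist.* **35** (1964), 1594–1605.
12. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
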